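\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bc}{\mathbf c}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Two-phase harmonic map heat flow: critical data and global solutions]
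{Critical well-posedness and global partially regular solutions for two-phase harmonic map heat flow with a prescribed moving interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K51, 35R37, 58E20}
\keywords{harmonic map heat flow; prescribed interface; BMO; partial regularity; free boundary}

\begin{document}

\begin{abstract}
We consider harmonic map heat flows into compact manifolds $N^\pm$ on the two sides of a prescribed moving hypersurface in $\T^d$. The pair of traces lies in a compact submanifold $\Lambda\subset N^+\times N^-$, and the natural conormal condition holds. X.~Wang recently proved short-time solvability for data in $W_q^{2-2/q}$, $q>d+2$, that satisfy both interface conditions. We prove well-posedness for measurable data of small mean oscillation at small scales, with no condition on normal derivatives and with a lower bound on the existence time. This class is scaling critical, and the smallness cannot be dropped. We also prove that every finite-energy datum generates a global weak solution which is smooth, up to the interface, outside a closed set of finite $d$-dimensional parabolic Hausdorff measure. Every time slice of this set has finite $(d-2)$-dimensional measure, and this exponent is optimal. No geometric assumption is made on $N^\pm$ or $\Lambda$. The results apply to the matrix-valued system of Fei, Lin, Wang, and Zhang, and to the one-phase flow with free boundary on an arbitrary compact submanifold.
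\end{abstract}

\maketitle

\section{Introduction}

Consider a vector-valued Allen--Cahn equation whose potential vanishes on two compact submanifolds $N^\pm\subset\R^L$. In the limit predicted by Rubinstein, Sternberg, and Keller \cite{RSK}, a hypersurface $\Gamma_t$ moves by mean curvature, and the regions $\Omega_t^\pm$ on its two sides carry harmonic map heat flows. The motion of $\Gamma_t$ does not depend on the maps, so it may be regarded as given. The maps then solve
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu^\pm-\Delta u^\pm\perp T_{u^\pm}N^\pm,\quad u^\pm\in N^\pm&\text{in }\Omega_t^\pm,\\[2pt]
(u^+,u^-)\in\Lambda,\quad(-\partial_{\nu_t}u^+,\partial_{\nu_t}u^-)\perp T_{(u^+,u^-)}\Lambda&\text{on }\Gamma_t.
\end{cases}
\end{equation}
Here $\nu_t$ is the unit normal pointing into $\Omega_t^+$. In the applications, $\Lambda\subset N^+\times N^-$ consists of the endpoints of minimal connecting orbits \cite{FLWZ,LW}.

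Lin and Wang \cite{LW} studied the case in which $\Lambda$ is the graph of a diffeomorphism. They obtained short-time solutions under simplifying geometric assumptions, and a boundary monotonicity inequality. For general $\Lambda$, X.~Wang \cite[Theorem~2.2]{W} proved short-time existence and uniqueness for data in $W_q^{2-2/q}$, $q>d+2$, satisfying both interface conditions. Such data are of class $C^{1,\alpha}$. That theorem gives no lower bound for the existence time, and the solution is continued only while its gradient stays bounded. For the matrix-valued model of \cite{FLWZ}, weak solutions were constructed by Wang--Wang--Zhang (see \cite[Section~1]{W}) and in \cite{W2}. We know of no partial regularity theorem for weak solutions of \eqref{eq:main}.

Without an interface much more is known. Building on Koch--Tataru \cite{KT}, Koch--Lamm \cite{KL1} and C.~Wang \cite{CW} proved well-posedness for data of small oscillation and of small BMO norm; see \cite{KL2} for Dirichlet conditions. Struwe \cite{S85} and Chen--Struwe \cite{CS} constructed global partially regular weak solutions, and Cheng \cite{Ch} estimated the time slices of their singular sets.

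When $N^-$ is a point, \eqref{eq:main} is the one-phase flow with a free boundary. Local regular solutions of that flow were found by Chen--Lin \cite{CL}. Global partially regular solutions were obtained under geometric hypotheses by Struwe \cite{S91} and, on surfaces, by Ma \cite{Ma}. Hyder--Segatti--Sire--Wang \cite{HSSW} treated maps that are constrained only on the boundary; see also \cite{DHS}. We have not found a result in higher dimensions that covers an arbitrary target together with an arbitrary supporting submanifold.

\subsection*{Summary of results}
We prove the analogues of both the BMO theorem and the Chen--Struwe theorem for \eqref{eq:main}, with $N^\pm$ and $\Lambda$ arbitrary.

Theorem~\ref{thm:A} gives existence, uniqueness, and Lipschitz dependence up to a time comparable to $R^2$, whenever the datum has small mean oscillation on balls of radius at most $R$. It covers all continuous data and all $W^{1,d}$ data with traces in $\Lambda$. It also covers data that have no traces.

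Theorem~\ref{thm:B} gives a partially regular weak solution on the whole time interval for every datum of finite energy. For $W^{1,d}$ data, and so for the data of \cite{W}, this solution is the classical one until the latter blows up. In two dimensions we obtain a unique global solution with finitely many singular times (Corollary~\ref{cor:2d}). We also obtain a scale-invariant continuation criterion (Corollary~\ref{cor:cont}). Proposition~\ref{prop:sharp} shows in what sense the two theorems are optimal.

\subsection*{Ideas of the proof}
The argument has three parts.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item \emph{Two penalties.} We penalize the bulk constraint as in \cite{CS} and the trace constraint as in \cite{HSSW}, with weights $\eps^{-2}$ and $\eps^{-1}$. The main step is an estimate at the interface that is uniform in $\eps$. Because $\Lambda\subset N^+\times N^-$, a maximum principle shows that the bulk penalty force is bounded wherever the gradient is bounded. We then fold the two phases onto a half-space, as in \cite{W}, and split the folded map as $\Pi_\Lambda v+(v-\Pi_\Lambda v)$. The first part satisfies an exact Neumann condition and the second an exact linear Robin condition.
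\item \emph{Monotonicity.} We adapt Struwe's formula \cite{S88} by correcting the self-similar vector field so that it transports the interface. Schoen's point selection \cite{Sch} then gives small-energy regularity.
\item \emph{A comparison estimate.} For rough data we use the norm of \cite{KT,KL1,CW}, but no fixed-point argument. We combine a weighted energy inequality, based on the chord--normal estimate used in \cite{W}, with Carleson's embedding theorem. The resulting estimate gives the a priori bound, uniqueness, and stability at once.
\end{enumerate}

\subsection*{Organization}
The results are stated in Section~\ref{sec:results}. Section~\ref{sec:geom} collects geometric facts, and Section~\ref{sec:local} proves the local estimates. Theorem~\ref{thm:B} is proved in Section~\ref{sec:global}, Theorem~\ref{thm:A} in Section~\ref{sec:critical}, and the remaining statements in Section~\ref{sec:cont}. The appendix contains the linear estimate.

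\section{Main results and applications}\label{sec:results}

\subsection{The prescribed-interface problem and main theorems}
Let $d\ge2$. Let $N^\pm\subset\R^L$ and $\Lambda\subset N^+\times N^-$ be nonempty compact smooth submanifolds without boundary. Let $(\Gamma_t)_{0\le t\le T_0}$ be a smooth family of closed embedded hypersurfaces of $\T^d$, where $T_0<\infty$ is arbitrary. We assume that $\T^d\setminus\Gamma_t$ is the union of two disjoint open sets $\Omega_t^\pm$, each with boundary $\Gamma_t$. Fix a smooth isotopy $\Psi_t$ of $\T^d$ with $\Psi_0=\mathrm{Id}$ and $\Psi_t(\Omega_0^\pm)=\Omega_t^\pm$.

We regard a pair $(u^+,u^-)$ as a single function $u$, extended periodically to $\R^d$. Derivatives and Sobolev spaces are taken phase by phase. On $\Gamma_t$ we write
\[
\bu=(u^+,u^-),\qquad\partial_n\bu=(-\partial_{\nu_t}u^+,\partial_{\nu_t}u^-).
\]
Pointwise bounds at a point of $\Gamma_t$ refer to both one-sided values. A map $v$ is \emph{admissible} at time $t$ if $v^\pm\in H^1(\Omega_t^\pm;N^\pm)$ and $\mathbf v\in\Lambda$ a.e.\ on $\Gamma_t$. Its energy is $E(v)=\frac12\int_{\T^d}|\nabla v|^2$. A \emph{classical} solution of \eqref{eq:main} is one that is smooth up to the interface from each side.

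\begin{definition}[Mean oscillation]
Fix a time $t$. A pair $\bc=(c^+,c^-)\in N^+\times N^-$ is \emph{adapted} to a ball $B$ if either $B\cap\Gamma_t=\emptyset$ or $\bc\in\Lambda$. We identify $\bc$ with the function equal to $c^\pm$ on $\Omega_t^\pm$. For measurable $v^\pm:\Omega_t^\pm\to N^\pm$, set
\[
[v]_R=\sup_{x,\ 0<r\le R}\ \min_{\bc\text{ adapted to }B_r(x)}\Bigl(\fint_{B_r(x)}|v-\bc|^4\Bigr)^{1/4}.
\]
\end{definition}

This is a local BMO seminorm that records the trace constraint in an averaged form. The maps are bounded, so any other finite exponent gives the same notion of smallness. Solutions are measured by
\[
\|u\|_{\cX_T}=\sup_{0<t\le T}\sqrt t\,\|\nabla u(t)\|_\infty+\sup_{x,\ 0<r\le\sqrt T}\Bigl(r^{-d}\int_0^{r^2}\!\!\int_{B_r(x)}|\nabla u|^2\Bigr)^{1/2}.
\]

\begin{definition}[Regular solution]
A \emph{regular solution} on $(0,T]$ with datum $u_0$ is a classical solution on $(0,T]$ such that $u(t)\to u_0$ in $L^2$ as $t\downarrow0$ and
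\begin{equation}\label{eq:regular}
\liminf_{t\downarrow0}\,[u(t)]_{R'}<\eta_1\qquad\text{for some }R'>0.
\end{equation}
Here $\eta_1>0$ is the geometric constant of Proposition~\ref{prop:apriori}.
\end{definition}

Condition \eqref{eq:regular} holds automatically if $u$ is continuous up to $t=0$ on each closed phase. By Lemma~\ref{lem:osc}, it also holds if $u(t)\circ\Psi_t\to u_0$ in $W^{1,d}$.

\begin{theorem}[Well-posedness for critical data]\label{thm:A}
There are positive constants $\eta_0,R_0,A,C$, depending only on $N^\pm$, $\Lambda$, and $(\Gamma_t)$, with the following property. Let $u_0^\pm:\Omega_0^\pm\to N^\pm$ be measurable, and suppose that $[u_0]_R\le\eta_0$ for some $R\le R_0$. Put $T=\min\{T_0,(R/A)^2\}$.
\begin{enumerate}
\item There is a regular solution $u$ on $(0,T]$ with datum $u_0$, and
\begin{equation}\label{eq:Abound}
\|u\|_{\cX_T}+\sup_{0<t\le T}[u(t)]_{R/A}\le C[u_0]_R.
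\end{equation}
\item Two regular solutions with the same datum agree on their common interval.
\item If also $[\tilde u_0]_R\le\eta_0$, then for $4\le p\le\infty$ and $0<t\le T$ the corresponding solutions satisfy
\[
\|u(t)-\tilde u(t)\|_p+\sqrt t\,\|\nabla u(t)-\nabla\tilde u(t)\|_p\le C\|u_0-\tilde u_0\|_p.
\]
\end{enumerate}
\end{theorem}

The data of \cite[Theorem~2.2]{W} satisfy $[u_0]_R\le CR\|\nabla u_0\|_\infty$. The solution constructed there is regular, so it coincides with ours.

\begin{definition}[Weak solution]
A \emph{weak solution} is a map $u\in C([0,T_0];L^2)$ such that each $u(t)$ is admissible, $\sup_tE(u(t))<\infty$, $\partial_tu\in L^2$, and
\begin{equation}\label{eq:weak}
\int_0^{T_0}\!\!\int_{\T^d}\partial_tu\cdot\psi+\nabla u\cdot\nabla\psi=0.
\end{equation}
The test maps are all $\psi\in L^\infty\cap L^2_tH^1_x$ with $\psi^\pm\in T_{u^\pm}N^\pm$ a.e.\ in the phases and $(\psi^+,\psi^-)\in T_{\bu}\Lambda$ a.e.\ on the interface.
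\end{definition}

\begin{theorem}[Global existence and partial regularity]\label{thm:B}
Let $u_0$ be admissible and $E_0=E(u_0)$. There are a weak solution $u$ on $[0,T_0]$ with $u(0)=u_0$ and a relatively closed set $\cS\subset\T^d\times(0,T_0]$ with the following properties. The constants $C_1$ and $C$ depend only on $N^\pm$, $\Lambda$, and $(\Gamma_t)$.
\begin{enumerate}
\item For every $t$, $\ E(u(t))+\frac12\int_0^t\int_{\T^d}|\partial_tu|^2\le e^{C_1t}E_0$.
\item Outside $\cS$, $u$ is a classical solution. There is $R_1=R_1(E_0)>0$ such that, if $R\le R_1$ and $I\subset[R^2,T_0]$ is an interval of length at most $R^2$, then the union of the slices $\cS_t$, $t\in I$, is covered by at most $CE_0R^{2-d}$ balls of radius $R$. In particular,
\[
\mathcal H^{d-2}(\cS_t)\le CE_0\quad\text{for every }t>0,\qquad\mathcal P^d(\cS)\le CE_0,
\]
where $\mathcal P^d$ is parabolic Hausdorff measure.
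\item Let $T_1=\inf\{t:\cS_t\ne\emptyset\}$, with $\inf\emptyset=\infty$. If $u_0\in W^{1,d}$, then $T_1>0$ and $u$ is a regular solution on every $(0,T]\subset(0,T_1)\cap(0,T_0]$. If moreover $T_1<\infty$, then $\nabla u$ is unbounded as $t\uparrow T_1$.
\end{enumerate}
\end{theorem}

Applying Theorem~\ref{thm:B} from a positive time, we see that every solution in Theorem~\ref{thm:A} has a global partially regular continuation.

\begin{corollary}[Two dimensions]\label{cor:2d}
Let $d=2$ and let $u_0$ be admissible. There is exactly one weak solution with datum $u_0$ that is classical except at finitely many times and for which $e^{-C_1t}E(u(t))$ is nonincreasing. As $t$ increases to a singular time, its gradient stays locally bounded off a finite set. The total number of these singular points is at most $CE(u_0)$.
\end{corollary}

\begin{corollary}[Continuation criterion]\label{cor:cont}
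Let $T_*\le T_0$. Suppose that a classical solution on $(0,T_*)$ has no classical extension to $(0,T_*]$. Then, for all $t$ close to $T_*$ and all $d<p\le\infty$,
\[
[u(t)]_{A\sqrt{T_*-t}}>\eta_0,\qquad\|\nabla u(t)\|_p\ge c\,(T_*-t)^{-\frac12(1-d/p)}.
\]
In particular, $\nabla u\notin L_t^sL_x^p$ near $T_*$ whenever $2/s+d/p=1$ and $p>d$.
\end{corollary}

\begin{proposition}[Sharpness]\label{prop:sharp}\leavevmode
\begin{enumerate}
\item Small oscillation is necessary for a small solution. If $R$ is small and $u$ is a classical solution with $u(t)\to u_0$ in $L^2$ and $\|u\|_{\cX_{R^2}}\le1$, then $[u_0]_R^4\le C(\|u\|_{\cX_{R^2}}+R)$.
\item For suitable $N^\pm$ and $\Lambda$, uniqueness fails without \eqref{eq:regular}, even for a constant datum and for solutions with $\|u\|_{\cX_T}<\infty$. For the same targets, the solution map has no $L^4$-continuous extension to all measurable data.
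\item For every $d\ge2$, there are examples with smooth data in which $\mathcal H^{d-2}(\cS_{T_1})>0$.
\end{enumerate}
\end{proposition}

\begin{remark}[Scope]
The interface is assumed to be smooth on all of $[0,T_0]$. For $d\ge3$ we do not claim uniqueness of weak solutions, which fails already for the one-phase flow \cite{Cor}. We identify the solutions of Theorems~\ref{thm:A} and~\ref{thm:B} only for $W^{1,d}$ data.
\end{remark}

\subsection{Applications}
Let $N^\pm$ be the two components of $\mathrm O(n)$, and let
\[
\Lambda=\{(P,P(I-2\xi\xi^\top)):P\in\mathrm{SO}(n),\ |\xi|=1\}.
\]
The conormal condition then reads $\partial_{\nu_t}u^+=\partial_{\nu_t}u^-$ \cite[Proposition~2.8]{W}. If $\Gamma_t$ moves by mean curvature, \eqref{eq:main} is the limit system of \cite{FLWZ}. That system is therefore well posed for data of small mean oscillation. It has a partially regular solution for all finite-energy data, for as long as the mean curvature flow is smooth.

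Next let $N^-=\{p\}$ and $\Lambda=\Sigma\times\{p\}$. We obtain both theorems for the flow from a fixed or moving smooth domain of $\T^d$ into $N^+$, with free boundary on any compact submanifold $\Sigma\subset N^+$.

\subsection*{Notation guide}
\begin{itemize}[leftmargin=2.3em]
\item $\sigma\in\{+,-\}$ is the phase index, and $q=2(d+2)$, so that $W_q^{2,1}\subset C^{3/2,3/4}$.
\item $P_r(x,t)=\overline{B_r(x)}\times[t-r^2,t]$.
\item $Q_r^+=\{(y,\tau):|y|\le r,\ y_d\ge0,\ -r^2\le\tau\le0\}$ and $H=\partial_\tau-\Delta_y$.
\item $\omega_{x,r}(y)=r^{-d}e^{-|y-x|/r}$. Integrals with no stated domain are over $\R^d$.
\item Constants $C,c$ and all thresholds depend only on the geometry. They do not depend on $\eps$, and they do not change if the initial time is shifted within $[0,T_0)$.
\end{itemize}

\section{Geometry of the trace constraint}\label{sec:geom}

\subsection{Projections}
Choose $\delta_0>0$ so that the nearest-point projections $\Pi_\pm$ onto $N^\pm$ and $\Pi_\Lambda$ onto $\Lambda$ are smooth within distance $3\delta_0$. Modify them beyond distance $2\delta_0$ so that they become smooth compactly supported maps on the whole space. Let $M$ be one of these three manifolds and $\Pi$ its projection. If $\dist(p,M)<2\delta_0$, then
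\begin{equation}\label{eq:kernel}
\ker D\Pi(p)=(T_{\Pi(p)}M)^\perp.
\end{equation}
Local graph representations and compactness give the chord--normal estimate
\begin{equation}\label{eq:chord}
|(p-p')\cdot\xi|\le C|p-p'|^2|\xi|\qquad(p,p'\in M,\ \xi\perp T_pM).
\end{equation}
The bulk equation in \eqref{eq:main} can be written as
\begin{equation}\label{eq:ambient}
\partial_tu^\sigma-\Delta u^\sigma=-D^2\Pi_\sigma(u^\sigma)(\partial_iu^\sigma,\partial_iu^\sigma).
\end{equation}

We fix a small scale $r_0\in(0,1)$, which is decreased finitely many times below. In balls of radius $r\le r_0$ the interface is an almost flat graph. During a time $r^2$ it moves by at most $Cr^2<r$. We also fix a smooth periodic function $s(x,t)$ that equals the signed distance to $\Gamma_t$ near $\Gamma_t$, with $\nabla s=\nu_t$ on $\Gamma_t$. A vector field $X$ \emph{transports the interface} if $\partial_ts+X\cdot\nabla s=0$ on $\Gamma_t$.

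\subsection{Mean oscillation and smoothing}

\begin{lemma}\label{lem:osc}
Let $R\le r_0$.
\begin{enumerate}
\item If $v$ is admissible, then
\[
[v]_R\le CR\|\nabla v\|_\infty,\qquad[v]_R^4\le C\sup_{x,\ r\le2R}r^{2-d}\int_{B_r(x)}|\nabla v|^2.
\]
\item There is $A_0\ge1$ such that $[v\circ\Psi_t^{-1}]_{R/A_0}\le C[v]_R$ for every $v$ given at time $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $B_r(x)$ contains a point $p\in\Gamma_t$. For the first bound take $\bc=\mathbf v(p)$. For the second, let $m^\pm$ be the mean of $v^\pm$ over $B_{2r}(p)\cap\Omega_t^\pm$. By the Poincar\'e and trace inequalities, the averages of $|v^\pm-m^\pm|^2$ over this set and over $B_{2r}(p)\cap\Gamma_t$ are at most $Cr^{2-d}\int_{B_{2r}(p)}|\nabla v|^2$. The same bound therefore holds for $\dist((m^+,m^-),\Lambda)^2$. Let $\bc$ be a nearest point of $\Lambda$, and use $|v-\bc|^4\le C|v-\bc|^2$. Balls inside one phase are treated in the same way.

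(ii) The map $\Psi_t^{-1}$ is uniformly bi-Lipschitz and sends $B_r(x)$ into a ball of radius $A_0r$. A pair adapted to that ball at time $0$ is adapted to $B_r(x)$ at time $t$.
\end{proof}

The next lemma adapts the familiar method of averaging and projecting \cite{BN} to the trace constraint.

\begin{lemma}[Smoothing]\label{lem:smooth}
There is $\eta_3>0$ with the following property. Suppose that $R\le r_0$ and $\eta=[v]_R\le\eta_3$. For each $\rho\le R/4$ there is an admissible map $v_\rho$, smooth on each closed phase, such that
\[
\rho\|\nabla v_\rho\|_\infty+[v_\rho]_R+\sup_x\Bigl(\fint_{B_\rho(x)}|v-v_\rho|^4\Bigr)^{1/4}\le C\eta.
\]
Moreover, $v_\rho\to v$ in $L^4(\T^d)$ as $\rho\to0$.
\end{lemma}

\begin{proof}
Take a smooth partition of unity $(\psi_j)$ on $\T^d$, subordinate to balls $B_\rho(x_j)$ of bounded overlap, with $|\nabla\psi_j|\le C/\rho$. Let $\bc_j$ be a minimizing adapted pair for $B_{4\rho}(x_j)$. Put $a=\sum_j\psi_j\bc_j$, which takes values in $\R^{2L}$. Let $U$ be the $\rho$-neighborhood of the interface.

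Let $x\in\Omega^\sigma\cup U$ lie in $B_\rho(x_j)\cap B_\rho(x_k)$. The set $B_{3\rho}(x)\cap\Omega^\sigma$ has measure at least $c\rho^d$ and lies in both $B_{4\rho}(x_j)$ and $B_{4\rho}(x_k)$. Hence $|c_j^\sigma-c_k^\sigma|\le C\eta$, and so
\[
|a^\sigma(x)-c_j^\sigma|+\rho|\nabla a^\sigma(x)|\le C\eta.
\]
If $x\in U$, this holds for both signs, and $\bc_j\in\Lambda$. Thus $|\Pi_\Lambda a-a|\le C\eta$ in $U$. Choose $\chi\in C_c^\infty(U;[0,1])$ with $\chi=1$ on the interface and $|\nabla\chi|\le C/\rho$. Define
\[
\hat a=a+\chi(\Pi_\Lambda a-a),\qquad v_\rho^\sigma=\Pi_\sigma(\hat a^\sigma).
\]
For small $\eta_3$ this map is admissible. It satisfies $|v_\rho^\sigma-c_j^\sigma|+\rho|\nabla v_\rho^\sigma|\le C\eta$ on $B_\rho(x_j)\cap\Omega^\sigma$, which gives the first and third bounds.

On balls of radius $r\le\rho$, the oscillation of $v_\rho$ is at most $C\eta$ by Lemma~\ref{lem:osc}(i). For $r\ge\rho$, covering by balls of radius $\rho$ gives $\fint_{B_r}|v-v_\rho|^4\le C\eta^4$. Hence $[v_\rho]_R\le C\eta$.

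Finally, let $x\in\Omega^\sigma$ be a Lebesgue point of $v$. By minimality, $c_j^\sigma\to v(x)$ as $\rho\to0$, uniformly over the $j$ with $x\in B_\rho(x_j)$. So $v_\rho\to v$ almost everywhere and boundedly.
\end{proof}

\section{Penalization and local estimates at the interface}\label{sec:local}

\subsection{The penalized system}
Let $f$ be smooth and nondecreasing, with $f(a)=a$ for $a\le\delta_0^2$ and $f$ constant for $a\ge4\delta_0^2$. Put
\[
F^\sigma=\tfrac12f(\dist^2(\cdot,N^\sigma)),\qquad G=\tfrac12f(\dist^2(\cdot,\Lambda)).
\]
For $\eps>0$, an \emph{$\eps$-solution} is a solution, smooth up to the interface, of
\begin{equation}\label{eq:pen}
\partial_tu^\sigma-\Delta u^\sigma=-\eps^{-2}\nabla F^\sigma(u^\sigma)\ \text{ in }\Omega_t^\sigma,\qquad\partial_n\bu=-\eps^{-1}\nabla G(\bu)\ \text{ on }\Gamma_t.
\end{equation}
Its energy measure is
\[
\mu_t=e\,dx+b\,dS|_{\Gamma_t},\qquad e=\tfrac12|\nabla u|^2+\eps^{-2}F(u),\qquad b=\eps^{-1}G(\bu).
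\]
A \emph{$0$-solution} is a classical solution of \eqref{eq:main}. A solution is \emph{confined} in a set if, there, $\dist(u^\sigma,N^\sigma)<\delta_0$ in the phases and $\dist(\bu,\Lambda)<\delta_0$ on the interface. For a confined solution, $\nabla F^\sigma(u^\sigma)=u^\sigma-\Pi_\sigma u^\sigma$ and $\nabla G(\bu)=\bu-\Pi_\Lambda\bu$.

For admissible $u_0$ and fixed $\eps>0$, \eqref{eq:pen} has a global solution with datum $u_0$. Indeed, after pullback by $\Psi_t$ it is a pair of Neumann problems with smooth coefficients, coupled by smooth globally Lipschitz terms of order zero. The contraction principle gives a solution in $C_tL^2\cap L_t^2H^1$. By $L^2$ regularity it lies in $W_2^{2,1}\subset C_tH^1$ \cite[Chapter~4]{LM}, and by the usual bootstrap it is smooth for $t>0$ \cite{LSU}. Since $\nabla F^\sigma$ and $\nabla G$ have compact support, the maximum principle gives $|u^\sigma|\le K_0$ with $K_0$ independent of $\eps$.

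\subsection{Folding and splitting}
Let $x_0\in\Gamma_{t_0}$. Let $\gamma_t$ be a local parametrization of $\Gamma_t$ such that $\gamma_{t_0}(0)=x_0$ and $D\gamma_{t_0}(0)$ is an isometry. For $\varrho\le r_0$, define $v=(v^+,v^-):Q_1^+\to\R^{2L}$ by
\[
v^\pm(y,\tau)=u^\pm\bigl(\gamma_t(\varrho y')\pm\varrho y_d\nu_t,\,t\bigr),\qquad t=t_0+\varrho^2\tau.
\]
Then
\begin{equation}\label{eq:fold}
Hv=\varrho^2(\partial_t-\Delta)u+\mathcal Ev,\qquad\partial_dv=-\varrho\,\partial_n\bu\ \text{ on }\{y_d=0\},
\end{equation}
where $\mathcal E$ is a linear operator with $|\mathcal Ev|\le C\varrho(|\nabla^2v|+|\nabla v|)$. Define
\[
Y(v)=(Y_1,Y_2)=(\Pi_\Lambda v,\ v-\Pi_\Lambda v),\qquad\text{so that }v=Y_1+Y_2.
\]
Let $u$ be a confined $\eps$-solution with $\eps\ge0$. On $\{y_d=0\}$, the vector $\partial_dv$ is normal to $\Lambda$ at $\Pi_\Lambda v$. By \eqref{eq:kernel}, \eqref{eq:pen}, and \eqref{eq:fold},
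\begin{equation}\label{eq:robin}
\partial_dY_1=0,\qquad(\eps/\varrho)\,\partial_dY_2=Y_2\qquad\text{on }\{y_d=0\}.
\end{equation}
These are the boundary conditions of Lemma~\ref{lem:linear}. The chain rule gives
\begin{equation}\label{eq:chain}
HY(v)=DY(v)Hv-D^2Y(v)(\partial_iv,\partial_iv).
\end{equation}

Fix $a<a'$. A cylinder $P_{a\rho}$ is covered by boundedly many sets of size comparable to $\rho$ whose doubles lie in $P_{a'\rho}$. Each set is either the image of $Q_{1/2}^+$ under a folding chart, or a cylinder whose double misses the interface. We prove local estimates in the first case. The second case is the same, with $Y=v$ and no boundary condition.

\subsection{Estimates under a gradient bound}

\begin{lemma}[Uniform regularity]\label{lem:reg}
Let $\eps\ge0$ and $\rho\le r_0$. Let $u$ be a confined $\eps$-solution in $P_\rho$ with $|\nabla u|\le1/\rho$. Then $\dist(u^\sigma,N^\sigma)\le C\eps^2/\rho^2$ in $P_{3\rho/4}$. After parabolic rescaling to $\rho=1$, the $W_q^{2,1}$ and $C^{3/2,3/4}$ norms of $u^\sigma$ on its phase in $P_{3/4}$ are at most $C$.
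\end{lemma}

\begin{proof}
\emph{Step 1: the bulk penalty.} Let $\eps>0$. In this step we rescale so that $\rho=1$, and we write $\eps$ for $\eps/\rho$. Fix $\sigma$, and put $w=u^\sigma-\Pi_\sigma u^\sigma$ and $W=\frac12|w|^2$. The Hessian of $\frac12\dist^2(\cdot,N^\sigma)$ at $u^\sigma$ is $I-D\Pi_\sigma(u^\sigma)\ge-C|w|I$. Hence
\[
(\partial_t-\Delta)W\le-\eps^{-2}|w|^2+C|w|\le-\eps^{-2}W+C\eps^2.
\]

On the interface let $\mathbf p=\Pi_\Lambda\bu$. Then $|\bu-\mathbf p|=\eps|\partial_n\bu|\le C\eps$. Since $p^\sigma\in N^\sigma$, we have $|\Pi_\sigma u^\sigma-p^\sigma|\le2|u^\sigma-p^\sigma|\le C\eps$. By \eqref{eq:chord},
\[
w\cdot(u^\sigma-p^\sigma)=|w|^2+w\cdot(\Pi_\sigma u^\sigma-p^\sigma)\ge|w|^2-C\eps^2|w|.
\]
So the outward normal derivative of $W$ satisfies
\[
\partial_nW=-\eps^{-1}w\cdot(u^\sigma-p^\sigma)\le-\eps^{-1}W+C\eps^3.
\]

Let $\chi$ be a cutoff that equals $1$ on $P_{7/8}$ and vanishes near the parabolic boundary of $P_1$. Let $m$ be the maximum of $\chi^4W$ over the closed phase, and suppose that $m>0$. Recall that $W\le\delta_0^2$. If the maximum is attained off the interface, then $\nabla W=-4W\nabla\chi/\chi$ there, and
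\[
0\le(\partial_t-\Delta)(\chi^4W)\le-\eps^{-2}m+C\eps^2+C\chi^2W\le-\eps^{-2}m+C\eps^2+Cm^{1/2}.
\]
If it is attained on the interface, then
\[
0\le\partial_n(\chi^4W)\le-\eps^{-1}m+C\eps^3+C\chi^3W\le-\eps^{-1}m+C\eps^3+Cm^{3/4}.
\]
In both cases $m\le C\eps^4$. Thus $|w|\le C\eps^2$ on $P_{7/8}$.

\emph{Step 2: the linear estimate.} In the original variables, $|(\partial_t-\Delta)u|\le C\rho^{-2}$ on $P_{7\rho/8}$. This follows from Step~1 if $\eps>0$, and from \eqref{eq:ambient} if $\eps=0$. In a folding chart, \eqref{eq:fold}, \eqref{eq:chain}, and $v=Y_1+Y_2$ give
\[
|HY|\le Cr_0|\nabla^2Y|+C.
\]
For small $r_0$, \eqref{eq:robin} and Lemma~\ref{lem:linear} bound $Y$, and hence $v$, in $W_q^{2,1}(Q_{1/2}^+)$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $\eps_k\ge0$ and $\eps_k\to0$. Let $u_k$ be confined $\eps_k$-solutions with uniformly bounded gradients in a relatively open set $O\subset\T^d\times(0,T]$, and suppose that $u_k\to u$ in $L^2(O)$. Then $u$ is a classical solution in $O$. Locally uniformly in $O$, we have $u_k\to u$ and $\nabla u_k\to\nabla u$, and both penalty densities tend to zero.
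\end{lemma}

\begin{proof}
Lemma~\ref{lem:reg} gives the uniform convergence and local weak convergence in $W_q^{2,1}$. It also gives $\eps_k^{-2}F(u_k)=O(\eps_k^2)$, while the boundary condition gives $\eps_k^{-1}G(\bu_k)=O(\eps_k)$. So $u$ satisfies both constraints. By \eqref{eq:kernel},
\[
D\Pi_\sigma(u_k^\sigma)(\partial_t-\Delta)u_k^\sigma=0,\qquad D\Pi_\Lambda(\bu_k)\partial_n\bu_k=0.
\]
These identities pass to the limit, so $u$ is a $W^{2,1}_{q,\mathrm{loc}}$ solution of \eqref{eq:main}.

Smoothness follows from the local bootstrap of \cite[Lemma~6.6 and Proposition~6.8]{W}, which we recall. Write the folded map in Fermi coordinates $(\vartheta,\zeta)$ around $\Lambda$. It solves a quasilinear parabolic system with smooth coefficients, whose principal part is scalar on $\{y_d=0\}$. The boundary conditions are $\partial_d\vartheta=0$ and $\zeta=0$, and they are complementing. Since the map is in $C^{3/2,3/4}$, the local Schauder theory for parabolic systems \cite{Sol} applies and can be iterated.
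\end{proof}

\begin{lemma}[Differences]\label{lem:diff}
Let $\rho\le r_0$, and let $u_1,u_2$ be classical solutions in $P_\rho$ with $|\nabla u_i|\le1/\rho$. Then $z=u_1-u_2$ satisfies
\[
\sup_{P_{\rho/2}}\bigl(|z|+\rho|\nabla z|\bigr)\le C\Bigl(\fint_{P_\rho}|z|^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
In a folding chart inside $P_{3\rho/4}$, put $z=v_1-v_2$ and $Y=Y(v_1)-Y(v_2)$. Then $z=Y_1+Y_2$ and $|Y|\le C|z|$, and $Y$ satisfies \eqref{eq:robin} with $\eps=0$. By \eqref{eq:ambient} and \eqref{eq:fold},
\[
|Hz|\le Cr_0|\nabla^2z|+C(|z|+|\nabla z|).
\]
By \eqref{eq:chain}, $|HY|\le C|Hz|+C|z||Hv_2|+C(|z|+|\nabla z|)$. Lemma~\ref{lem:reg} bounds $Hv_2$ in $L^q$. Now apply Lemma~\ref{lem:linear} with $V=C(1+|Hv_2|)$ and $g=0$.
\end{proof}

\subsection{Small energy}

\begin{lemma}\label{lem:small}
There is $\theta_0>0$ with the following property. Let $\rho\le r_0$ and $0<\eps\le\rho/2$. Let $u$ be an $\eps$-solution with $|u^\sigma|\le K_0$, and suppose that
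\[
\mu_t(B_r(x))\le\theta_0r^{d-2}\qquad\text{for all }(x,t)\in P_\rho\text{ and }r\le\rho.
\]
Then $u$ is confined in $P_{\rho/2}$, and $|\nabla u|\le4/\rho$ in $P_{\rho/4}$.
\end{lemma}

\begin{proof}
Let $(x,t)\in P_{\rho/2}$, and rescale $P_\eps(x,t)$ to unit size. Each $u^\sigma$ is then a bounded solution of the heat equation with bounded source and bounded Neumann data $g$. Reflect it evenly in Fermi coordinates. The result solves a divergence-form equation in which $g$ appears as the source $\partial_d(g\operatorname{sgn}y_d)$, up to sign. The De Giorgi--Nash estimate \cite[Chapter~III, Theorem~10.1]{LSU} gives a uniform H\"older bound.

Suppose that confinement fails at $(x,t)$. Then $F(u)\ge c$ on the part of $B_{c\eps}(x)$ in one phase, or $G(\bu)\ge c$ on $B_{c\eps}(x)\cap\Gamma_t$. In either case $\mu_t(B_\eps(x))\ge c\eps^{d-2}$. This is impossible for small $\theta_0$.

Let $(x_0,t_0)$ be the center of the top of $P_\rho$, and put
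\[
D(x,t)=\rho/2-\max\{|x-x_0|,\sqrt{t_0-t}\}.
\]
Suppose that the maximum of $D|\nabla u^\sigma|$, over $P_{\rho/2}$ and both phases, exceeds $1$. Let it be attained at $(x_1,t_1)$ in the phase $\sigma$. Put $a=|\nabla u^\sigma(x_1,t_1)|$ and $r=1/(2a)$. On $P_r(x_1,t_1)$ we have $D\ge D(x_1,t_1)/2$, and so $|\nabla u|\le1/r$. By Lemma~\ref{lem:reg}, $|\nabla u^\sigma(\cdot,t_1)|\ge a/2$ on $B_{cr}(x_1)\cap\Omega_{t_1}^\sigma$. Hence $\mu_{t_1}(B_r(x_1))\ge cr^{d-2}$, which is again impossible. Therefore $D|\nabla u|\le1$.
\end{proof}

\section{Monotonicity and global weak solutions}\label{sec:global}

Until Section~\ref{subsec:limit}, $u$ is the $\eps$-solution with the admissible datum $u_0$. Note that $\mu_0=\frac12|\nabla u_0|^2dx$.

\subsection{The energy identity}

\begin{lemma}\label{lem:identity}
Let $\phi\ge0$ and $X$ be smooth, and suppose that $X$ transports the interface on the support of $\phi$. Assume that $\phi$ decays exponentially and $X$ grows at most polynomially, together with their derivatives. With $D_X=\partial_t+X\cdot\nabla$,
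\begin{equation}\label{eq:identity}
\begin{aligned}
\frac d{dt}\int\phi\,d\mu_t={}&-\int(\phi\,\partial_tu+\partial_i\phi\,\partial_iu)\cdot D_Xu\,dx-\int\phi\,\partial_iX^j\,\partial_iu\cdot\partial_ju\,dx\\
&+\int\bigl(\partial_t\phi+\dv(\phi X)\bigr)\,d\mu_t-\int_{\Gamma_t}\phi\,b\;\nu_t\cdot\partial_{\nu_t}X\,dS.
\end{aligned}
\end{equation}
The same identity holds on $\T^d$ if $\phi$ and $X$ are periodic.
\end{lemma}

\begin{proof}
By the transport formulas, the left side equals
\[
\int\bigl(D_X(\phi e)+\phi e\dv X\bigr)dx+\int_{\Gamma_t}\bigl(D_X(\phi b)+\phi b\dv_{\Gamma_t}X\bigr)dS,
\]
and $\dv_{\Gamma_t}X=\dv X-\nu_t\cdot\partial_{\nu_t}X$. We have
\[
D_Xe=\partial_iu\cdot\partial_iD_Xu-\partial_iX^j\,\partial_iu\cdot\partial_ju+\eps^{-2}\nabla F(u)\cdot D_Xu.
\]
Integrate the first term by parts in each phase and use \eqref{eq:pen}. The boundary term $\int_{\Gamma_t}\phi\,\partial_n\bu\cdot D_X\bu$ cancels $\int_{\Gamma_t}\phi\,D_Xb$, because $D_Xb=-\partial_n\bu\cdot D_X\bu$.
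\end{proof}

Take $X=-\partial_ts\,\nabla s$ and $\phi=1$ on $\T^d$. Young's inequality gives
\begin{equation}\label{eq:energy}
\frac d{dt}\mu_t(\T^d)+\frac12\int_{\T^d}|\partial_tu|^2\le C_1\mu_t(\T^d).
\end{equation}
In particular $\mu_t(\T^d)\le CE_0$. Next take the same $X$ and $\phi(y)=\exp(-(1+|y-x|^2/R^2)^{1/2})$, where $R\le1$. Since $|\nabla\phi|\le\phi/R$,
\begin{equation}\label{eq:localenergy}
\frac d{dt}\int\phi\,d\mu_t\le CR^{-2}\int\phi\,d\mu_t.
\end{equation}

\subsection{Propagation of the scaled energy}
Define
\[
\Theta(x,t,R)=R^{2-d}\int e^{-|y-x|/R}\,d\mu_t(y).
\]

\begin{proposition}\label{prop:mono}
There is $r_1>0$ such that, if $0\le t_1\le t_2\le T_0$, $r>0$, and $R^2=t_2-t_1+r^2\le r_1^2$, then for every $x$,
\[
r^{2-d}\mu_{t_2}(B_r(x))\le C\,\Xi,\qquad\text{where }\Xi=\Theta(x,t_1,R)+R^2E_0.
\]
\end{proposition}

\begin{proof}
For $t\in[t_1,t_2]$ put
\[
\tau=t_2+r^2-t,\qquad\xi=\frac{|y-x|}{\sqrt\tau},\qquad K=\tau^{-d/2}e^{-\xi^2/4},\qquad X_0=\frac{\nabla K}K=-\frac{y-x}{2\tau}.
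\]
Then $\partial_tK+\dv(KX_0)=0$ and $\partial_iX_0^j=-\delta_{ij}/(2\tau)$.

\emph{Step 1: centers on the interface.} Suppose that $x\in\Gamma_{t_2}$. In this step we need only $R\le1$. Let $X=X_0+Z$, where
\[
Z=h\nabla s,\qquad h=-\partial_ts+\frac{(y-x)\cdot\nabla s-s}{2\tau}.
\]
This field transports the interface. Taylor's formula and the bound $|s(x,t)|\le C\tau$ give $|(y-x)\cdot\nabla s-s|\le C(\tau+|y-x|^2)$. The gradient of $(y-x)\cdot\nabla s-s$ is $D^2s\,(y-x)$. Therefore
\[
|Z|\le C(1+\xi^2),\qquad|\nabla Z|\le C\tau^{-1/2}(1+\xi^2).
\]

Use \eqref{eq:identity} with $\phi=K$. The first integrand is
\[
-K(D_Xu-Z\cdot\nabla u)\cdot D_Xu\le K|Z|^2|\nabla u|^2.
\]
In the other three terms, $X_0$ contributes
\[
\frac1{2\tau}\int K|\nabla u|^2dx+\frac1{2\tau}\int_{\Gamma_t}Kb\,dS\le\frac1\tau\int K\,d\mu_t.
\]
Hence $\Phi(t)=\tau\int K\,d\mu_t$ satisfies
\[
\Phi'\le C\tau^{1/2}\int(1+\xi^4)K\,d\mu_t.
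\]
The region $\xi\le\tau^{-1/16}$ contributes at most $C\tau^{-3/4}\Phi$. On its complement, $\tau^{1/2}(1+\xi^4)K\le Ce^{-|y-x|^2/8}$, so by periodicity the complement contributes at most $CE_0$. Since $\tau^{-3/4}$ is integrable, Gronwall's inequality gives $\Phi(t_2)\le C\Phi(t_1)+CR^2E_0$. Also $r^{2-d}\mu_{t_2}(B_r(x))\le C\Phi(t_2)$.

We apply this with other centers, radii, and final times. Now let $x$ be arbitrary. Let $t'\in[t_1,t_2]$ and $x'\in\Gamma_{t'}$, and suppose that
\[
|x'-x|\le12R,\qquad R^2\le t'-t_1+r'^2\le300R^2.
\]
The corresponding Gaussian at time $t_1$ is at most $CR^{-d}e^{-|y-x|/R}$. So, for small $r_1$,
\begin{equation}\label{eq:bdrymono}
r'^{\,2-d}\mu_{t'}(B_{r'}(x'))\le C\,\Xi.
\end{equation}

\emph{Step 2: general centers.} Let $D=\dist(x,\Gamma_{t_2})$. If $D\le8r$, apply \eqref{eq:bdrymono} with $t'=t_2$, $r'=9r$, and $x'$ a nearest point of $\Gamma_{t_2}$. Otherwise put
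\[
\ell=\min\{D/2,4R\}\ge4r,\qquad t_3=\max\{t_1,t_2-\ell^2\}.
\]
During $[t_3,t_2]$ the interface moves by less than $\ell$, so it does not meet $B_\ell(x)$. We claim that
\begin{equation}\label{eq:ell}
\mu_t(B_\ell(x))\le C\ell^{d-2}\,\Xi\qquad(t_3\le t\le t_2).
\end{equation}
If $\ell=4R$, this follows from \eqref{eq:localenergy}. If $\ell=D/2$, there is $x'\in\Gamma_t$ with $|x'-x|\le3\ell$, and we apply \eqref{eq:bdrymono} with $t'=t$ and $r'=4\ell$.

Let $\chi\in C_c^\infty(B_\ell(x))$ equal $1$ on $B_{\ell/2}(x)$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/\ell$. Use \eqref{eq:identity} with $\phi=\chi^2K$ and $X=X_0$. On the support of $\nabla\chi$ we have $K\le C\ell^{-d}$, and $\tau\le2\ell^2$ throughout $[t_3,t_2]$. So $\tilde\Phi=\tau\int\chi^2K\,d\mu_t$ satisfies
\[
\tilde\Phi'\le C\tau\int\bigl(|\nabla\chi|^2+|\nabla\chi||X_0|\bigr)K\,d\mu_t\le C\ell^{-d}\mu_t(B_\ell(x))\le C\ell^{-2}\,\Xi.
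\]
If $t_3=t_2-\ell^2$, then $\tilde\Phi(t_3)\le C\Xi$ by \eqref{eq:ell}. If $t_3=t_1$, the same bound follows from the definition of $\Theta$. Hence $r^{2-d}\mu_{t_2}(B_r(x))\le C\tilde\Phi(t_2)\le C\Xi$.
\end{proof}

\subsection{Passage to the limit}\label{subsec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Step 1: the limit.} Let $u_k$ be the $\eps_k$-solutions with datum $u_0$, where $\eps_k\downarrow0$, and let $\mu_t^k$ be their energy measures. By \eqref{eq:energy}, the pullbacks of $u_k$ are bounded in $L_t^\infty H^1\cap H_t^1L^2$. Pass to a subsequence such that $u_k\to u$ in $C_tL^2$, and such that $\mu_t^k$ converges weakly to a measure $\mu_t$ for every rational $t\in[0,T_0]$. From now on $\Theta$ refers to these limit measures.

For every $t$, $u_k(t)\rightharpoonup u(t)$ in $H^1$, so the traces converge in $L^2(\Gamma_t)$. The bounds on the penalties show that $u(t)$ is admissible. Part~(i) follows from \eqref{eq:energy} and lower semicontinuity.

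Call a point \emph{good} if it has a relative neighborhood in which, for all large $k$, the maps $u_k$ are confined and have uniformly bounded gradients. Let $\cS$ be the set of points of $\T^d\times(0,T_0]$ that are not good. It is relatively closed. By Lemma~\ref{lem:compact}, $u$ is classical outside $\cS$, and
\begin{equation}\label{eq:nodefect}
\mu_t^k\rightharpoonup\tfrac12|\nabla u(t)|^2dx\qquad\text{whenever }t>0\text{ and }\cS_t=\emptyset.
\end{equation}

\emph{Step 2: concentration.} We claim that there are $\theta_1>0$ and $R_1=R_1(E_0)>0$ such that, for $R\le R_1$ and rational $t_1\ge0$,
\begin{equation}\label{eq:conc}
(x_0,t_0)\in\cS,\quad\tfrac14R^2<t_0-t_1<\tfrac12R^2\qquad\Longrightarrow\qquad\Theta(x_0,t_1,R)\ge\theta_1.
\end{equation}
Suppose that $\Theta(x_0,t_1,R)<\theta_1$. The same inequality then holds for $\mu^k$ when $k$ is large. Consider any cylinder $P_{R/4}(x_2,t_2)$ with $|x_2-x_0|<R$ and $\frac14R^2<t_2-t_1<\frac12R^2$. For $(x,t)$ in this cylinder and $r\le R/4$, the number $R'=(t-t_1+r^2)^{1/2}$ lies in $[R/3,R]$. So Proposition~\ref{prop:mono} gives
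\[
r^{2-d}\mu_t^k(B_r(x))\le C\theta_1+CR^2E_0.
\]
Choose $\theta_1$ and $R_1$ so that the right side is at most $\theta_0$. By Lemma~\ref{lem:small}, for large $k$ the map $u_k$ is confined at $(x_2,t_2)$ and $|\nabla u_k(x_2,t_2)|\le16/R$. The threshold for $k$ does not depend on $(x_2,t_2)$. Hence $(x_0,t_0)$ is good, which proves \eqref{eq:conc}.

\emph{Step 3: covering.} Fix $t_1$ and $R$ as in \eqref{eq:conc}. Let $\{x_i\}_{i=1}^m$ be a maximal $R$-separated subset of the union of the slices $\cS_t$ with $\frac14R^2<t-t_1<\frac12R^2$. The balls $B_R(x_i)$ cover this union. Separation gives $\sum_i\sum_{n\in\mathbb Z^d}e^{-|y-x_i-n|/R}\le C$. Summing \eqref{eq:conc} over $i$, we obtain
\[
m\theta_1R^{d-2}\le C\mu_{t_1}(\T^d)\le CE_0.
\]
An interval $I$ as in (ii) is covered by boundedly many such time windows. This proves the covering statement, and the two measure bounds follow on letting $R\to0$.

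\emph{Step 4: the weak equation.} By dominated convergence it suffices to consider test maps $\psi$ that vanish for $t<a$, where $a>0$. For small $R$, divide $[a,T_0]$ into at most $CR^{-2}$ closed intervals $I_j$ of length at most $R^2$. Let $\mathcal C_j$ be the set of centers given by (ii) for $I_j$. For $t\in I_j$ put
\[
\zeta_R(x,t)=\min\bigl\{1,\ (R^{-1}\dist(x,\mathcal C_j)-2)_+\bigr\}.
\]
Then $|\{\zeta_R\ne1\}|\le CE_0R^2$ and $\|\nabla\zeta_R\|_{L^2}^2\le CE_0$. The solution is classical near the support of $\zeta_R$. Integration by parts in space therefore gives \eqref{eq:weak} with $\zeta_R\psi$ in place of $\psi$. The term containing $\nabla\zeta_R$ is at most
\[
\|\psi\|_\infty\,\|\nabla\zeta_R\|_{L^2}\,\|\nabla u\|_{L^2(\{\zeta_R\ne1\})},
\]
which tends to $0$ as $R\to0$. This proves \eqref{eq:weak}.

\emph{Step 5: data in $W^{1,d}$.} By H\"older's inequality,
\[
\Theta(x,0,R)\le C\Bigl(\int e^{-|y-x|/R}|\nabla u_0|^d\,dy\Bigr)^{2/d}.
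\]
The right side tends to $0$ as $R\to0$, uniformly in $x$. So \eqref{eq:conc} with $t_1=0$ gives $T_1>0$. Proposition~\ref{prop:mono} with $t_1=0$, lower semicontinuity, and Lemma~\ref{lem:osc}(i) give
\begin{equation}\label{eq:vmo}
\lim_{r\to0}\ \limsup_{t\downarrow0}\ [u(t)]_r=0.
\end{equation}
Thus $u$ is regular before $T_1$.

If $T_1<\infty$, there is a point $x_*\in\cS_{T_1}$, because $\cS$ is closed. For rational $t<T_1$ close to $T_1$, put $R^2=3(T_1-t)$. By \eqref{eq:nodefect} and \eqref{eq:conc},
\begin{equation}\label{eq:bubble}
\tfrac12R^{2-d}\int e^{-|y-x_*|/R}|\nabla u(y,t)|^2\,dy\ge\theta_1.
\end{equation}
Hence $\|\nabla u(t)\|_\infty\ge c/R$, which completes the proof of (iii).
\end{proof}

\section{Critical initial data}\label{sec:critical}

We use Carleson's embedding theorem \cite[Chapter~II, \S2]{St} in the following form. Let $\mathfrak m$ be a Borel measure on $\R^d\times(0,\infty)$ with $\mathfrak m(B_r(x)\times(0,r^2])\le ar^d$ for all $x$ and $r$. Then, for Borel functions $g$,
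\begin{equation}\label{eq:carleson}
\int|g|\,d\mathfrak m\le Ca\int\sup\{|g(y',t)|:|y'-y|<\sqrt t\}\,dy.
\end{equation}

\subsection{The comparison estimate}

\begin{proposition}\label{prop:compare}
There is $\eta_2\in(0,r_0]$ with the following property. Let $\rho\le\eta_2$. Let $u$ be a classical solution on $(0,\rho^2]$ that has an $L^2$ limit $u(0)$ and satisfies $\|u\|_{\cX_{\rho^2}}\le\eta_2$. Let $\bar u$ be one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item another such solution, in which case we put $\beta=0$;
\item a map that is smooth on the closed phases and admissible for $0\le t\le\rho^2$, and that satisfies $|\nabla\bar u|+|\partial_t\bar u|\le\beta$.
\end{enumerate}
Put $z=u-\bar u$ and
\[
z^*(y)=\sup\bigl\{(|z|+\sqrt t\,|\nabla z|)(y',t):|y'-y|<\sqrt t\le\rho\bigr\}.
\]
Then, for every $x$,
\begin{equation}\label{eq:compare}
\int(z^*)^4\omega_{x,\rho}+\Bigl(\int_0^{\rho^2}\!\!\int|\nabla z|^2\omega_{x,\rho}\Bigr)^2\le C\int|z(0)|^4\omega_{x,\rho}+C\beta^4\rho^4.
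\end{equation}
In particular, $(|z|+\rho|\nabla z|)^4(x,\rho^2)$ is bounded by the right side of \eqref{eq:compare}.
\end{proposition}

\begin{proof}
\emph{Step 1: a weighted energy inequality.} Let $\omega=\omega_{y,r}$ with $r\le\rho$, so that $|\nabla\omega|\le\omega/r$. The vector $(\partial_t-\Delta)u$ is normal to $N^\sigma$ and has length at most $C|\nabla u|^2$. The vector $\partial_n\bu$ is normal to $\Lambda$. Since $z$ and $\mathbf z$ are chords of these manifolds, integration by parts and \eqref{eq:chord} give
\[
\Bigl|\int\omega z\cdot\partial_tu+\nabla u\cdot\nabla(\omega z)\Bigr|\le C\int\omega|z|^2|\nabla u|^2+C\int_{\Gamma_t}\omega|\mathbf z|^2|\partial_n\bu|.
\]
In case (a) the same inequality holds for $\bar u$. In case (b), the corresponding left side is at most $\beta\int\omega(2|z|/r+|\nabla z|)$. Differentiating $\int\omega|z|^2$ produces one further term from the motion of the interface, bounded by $C\int_{\Gamma_t}\omega|\mathbf z|^2$. Define
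\[
d\mathfrak m_t=(|\nabla u|^2+|\nabla\bar u|^2)\,dx+(1+|\partial_n\bu|+|\partial_n\bar\bu|)\,dS|_{\Gamma_t},
\]
where the terms in $\bar u$ are omitted in case (b). Subtracting and using Young's inequality, we obtain
\[
\frac d{dt}\int\omega|z|^2+\int\omega|\nabla z|^2\le\frac C{r^2}\int\omega|z|^2+C\beta^2+C\int\omega|z|^2\,d\mathfrak m_t.
\]

\emph{Step 2: the Carleson condition.} For $r'\le\rho$,
\[
\int_0^{r'^2}\mathfrak m_t(B_{r'}(x))\,dt\le2\eta_2^2r'^d+Cr'^{\,d-1}\int_0^{r'^2}(1+\eta_2t^{-1/2})\,dt\le C\eta_2r'^d.
\]
By covering, the measure $d\mathfrak m_t\,dt$ restricted to $t\le r^2$ satisfies the hypothesis of \eqref{eq:carleson} with $a=C\eta_2$. The weight $\omega$ changes by a bounded factor over distances at most $r$. So Gronwall's inequality on $(0,r^2)$ and \eqref{eq:carleson} give
\begin{equation}\label{eq:gronwall}
\sup_{t\le r^2}\int\omega|z(t)|^2+\int_0^{r^2}\!\!\int\omega|\nabla z|^2\le C\int\omega|z(0)|^2+C\eta_2\int\omega\,(z^*)^2+C\beta^2r^2.
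\end{equation}

\emph{Step 3: a pointwise bound.} Let $|y'-y|<r=\sqrt t\le\rho$, and put $P=P_{r/2}(y',t)$. On $P$ we have $|\nabla u|\le2/r$ and $\omega_{y,r}\ge cr^{-d}$. We claim that
\begin{equation}\label{eq:pointwise}
(|z|+r|\nabla z|)^2(y',t)\le C\fint_P|z|^2+C\beta^2r^2.
\end{equation}
In case (a) this is Lemma~\ref{lem:diff}. In case (b), let $\bc$ be the value of $\bar\bu$ at an interface point of $P$ if there is one, and the value of $\bar u$ at $(y',t)$ otherwise. Then $\bc$ is a classical solution in $P$, and $|\bar u-\bc|\le C\beta r$ there. Apply Lemma~\ref{lem:diff} to $u$ and $\bc$.

Define $Mg(y)=\sup_{r\le\rho}\int|g|\,\omega_{y,r}$. By \eqref{eq:gronwall} and \eqref{eq:pointwise},
\begin{equation}\label{eq:maximal}
(z^*)^2\le CM(|z(0)|^2)+C\eta_2M((z^*)^2)+C\beta^2\rho^2.
\end{equation}

\emph{Step 4: absorption.} Let $h(y)=e^{-|y-x|/(2\rho)}$. For $r\le\rho$ we have $h(y)\le h(y')e^{|y-y'|/(2r)}$. Hence $hMg$ is at most $C$ times the Hardy--Littlewood maximal function of $hg$. It follows that $M$ is bounded on $L^2(\omega_{x,\rho}\,dy)$, uniformly in $x$ and $\rho$.

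Take this norm in \eqref{eq:maximal}. Since $z^*$ is bounded, the middle term can be absorbed when $\eta_2$ is small. This bounds the first term of \eqref{eq:compare}. The second is bounded by \eqref{eq:gronwall} with $(y,r)=(x,\rho)$ and the Cauchy--Schwarz inequality. The last assertion holds because $z^*\ge(|z|+\rho|\nabla z|)(x,\rho^2)$ on $B_\rho(x)$.
\end{proof}

\subsection{The a priori estimate}
Put $R_0=\eta_2$ and $A_1=4A_0$.

\begin{proposition}\label{prop:apriori}
There is $\eta_1>0$ with the following property. Let $R\le R_0$ and $T\le(R/A_1)^2$. Let $u$ be a classical solution on $[0,T]$ with $\eta=[u(0)]_R\le\eta_1$. Then
\[
\|u\|_{\cX_T}\le\min\{C\eta,\ \eta_2/2\},\qquad\sup_{0\le t\le T}[u(t)]_{R/A_1}\le C\eta.
\]
\end{proposition}

\begin{proof}
Take $\eta_1\le\eta_3$. The function $T'\mapsto\|u\|_{\cX_{T'}}$ is continuous and tends to $0$ as $T'\to0$. Suppose that $\|u\|_{\cX_{T'}}\le\eta_2$, and let $\rho\le\sqrt{T'}$. Let $v_\rho$ be the smoothing of $u(0)$ from Lemma~\ref{lem:smooth}. Apply Proposition~\ref{prop:compare}(b) with
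\[
\bar u(t)=v_\rho\circ\Psi_t^{-1},\qquad\beta=C\eta/\rho.
\]
The right side of \eqref{eq:compare} is at most $C\eta^4$. Therefore, for every $x$,
\begin{equation}\label{eq:close}
|u-\bar u|(x,\rho^2)+\rho|\nabla u(x,\rho^2)|\le C\eta,\qquad\rho^{-d}\int_0^{\rho^2}\!\!\int_{B_\rho(x)}|\nabla u|^2\le C\eta^2.
\end{equation}
So $\|u\|_{\cX_{T'}}\le C_2\eta$, where $C_2$ does not depend on $\eta_1$. Choose $\eta_1\le\eta_2/(2C_2)$. By continuity, the bound then holds with $T'=T$.

For $t=\rho^2\le T$, the first part of \eqref{eq:close} and Lemmas~\ref{lem:osc}(ii) and~\ref{lem:smooth} give
\[
[u(t)]_{R/A_1}\le[v_\rho\circ\Psi_t^{-1}]_{R/A_1}+C\eta\le C\eta.\qedhere
\]
\end{proof}

\subsection{Uniqueness and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Step 1: uniqueness.} Let $u$ be regular. There are $R'\le R_0$ and times $t_j\downarrow0$ with $[u(t_j)]_{R'}\le\eta_1$. Apply Proposition~\ref{prop:apriori} with initial time $t_j$, and let $j\to\infty$. By Fatou's lemma, $\|u\|_{\cX_{T'}}\le\eta_2$ for some $T'>0$.

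By Proposition~\ref{prop:compare}(a), two regular solutions with the same datum agree near $t=0$. The set of times up to which they agree is closed. It is also open, by the same proposition applied from a positive time. This proves (ii).

\emph{Step 2: smooth data.} Put $A=A_0A_1$ and $\eta=[u_0]_R$, and take $\eta_0\le\eta_3$. Let $v=v_\rho$ be a smoothing of $u_0$, so that $[v]_R\le C\eta$. Let $U=U_\rho$ be the solution with datum $v$ given by Theorem~\ref{thm:B}, and let $T_1$ be its first singular time. We claim that
\[
\limsup_{t\downarrow0}\,[U(t)]_{R/A_0}\le C\eta.
\]
For balls of radius at most $r$, use \eqref{eq:vmo}. For balls of radius at least $r$, use Lemma~\ref{lem:osc}(ii) and the convergence $\|U(t)-v\circ\Psi_t^{-1}\|_4\to0$. Letting $r\to0$ proves the claim.

Choose $\eta_0$ so that the bound in the claim is less than $\eta_1$. Apply Proposition~\ref{prop:apriori} from times $t\downarrow0$. For all $T'\le T$ with $T'<T_1$, we obtain
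\begin{equation}\label{eq:approxbound}
\|U\|_{\cX_{T'}}+\sup_{0<t\le T'}[U(t)]_{R/A}\le C\eta.
\end{equation}
If $T_1\le T$, then $\nabla U$ would remain bounded as $t\uparrow T_1$, contrary to Theorem~\ref{thm:B}(iii). Hence $T_1>T$, and \eqref{eq:approxbound} holds with $T'=T$.

\emph{Step 3: rough data and stability.} Decrease $\eta_0$ so that the right side of \eqref{eq:approxbound} is less than $\min\{\eta_1,\eta_2\}$. Let $z$ be the difference of two solutions that satisfy \eqref{eq:approxbound} with $T'=T$. Proposition~\ref{prop:compare}(a) gives
\[
(|z|+\sqrt t\,|\nabla z|)^4(x,t)\le C\int|z(0)|^4\,\omega_{x,\sqrt t}.
\]
Young's convolution inequality in $L^{p/4}(\T^d)$ turns this into the estimate in (iii).

Since $v_\rho\to u_0$ in $L^4$, the solutions $U_\rho$ form a Cauchy family in $C([0,T];L^4)$ as $\rho\to0$. Their limit $u$ has datum $u_0$. By \eqref{eq:approxbound} and Lemma~\ref{lem:compact}, $u$ is classical on $(0,T]$ and satisfies \eqref{eq:Abound}. In particular it is regular. This proves (i), and the estimate above applies to the limits and proves (iii).
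\end{proof}

\section{Continuation and sharpness}\label{sec:cont}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
Put $R=A\sqrt{T_*-t}$, and suppose that $R\le R_0$ and $[u(t)]_R\le\eta_0$. Theorem~\ref{thm:A} gives a solution on $(t,T_*]$, and by uniqueness it extends $u$. This contradiction proves the first inequality. By Lemma~\ref{lem:osc}(i) and H\"older's inequality, $\eta_0^4\le C(R^{1-d/p}\|\nabla u(t)\|_p)^2$, which is the second. Its $s$-th power is not integrable up to $T_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2d}]
We follow the restarting argument of \cite{S85}. Since $d=2$, Theorem~\ref{thm:B}(iii) applies to every admissible datum. By \eqref{eq:energy} and \eqref{eq:nodefect}, $e^{-C_1t}E(u(t))$ is nonincreasing up to and including the first singular time $T_1$.

Suppose that $T_1<\infty$. The set $\cS_{T_1}$ is finite. Away from it, $\nabla u(t)$ converges to $\nabla u(T_1)$ locally uniformly after pullback. By \eqref{eq:bubble}, along rational $t\uparrow T_1$ each fixed disc centered at a point of $\cS_{T_1}$ carries energy at least $\theta_1-o(1)$. Therefore
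\[
\lim_{t\uparrow T_1}E(u(t))\ge E(u(T_1))+\theta_1\,\#\cS_{T_1}.
\]
Restart from the admissible map $u(T_1)$, and repeat. Each singular point lowers $e^{-C_1t}E(u(t))$ by at least $e^{-C_1T_0}\theta_1$. So the process reaches $T_0$ after at most $CE_0$ singular points. The concatenated map is a weak solution.

Suppose that two solutions in the stated class agree up to a time $t'<T_0$. Weak continuity in $H^1$ and the monotonicity of the energy imply that, after pullback, both are strongly right-continuous in $H^1$ at $t'$. By Lemma~\ref{lem:osc}(i), both are regular solutions starting at $t'$. By Theorem~\ref{thm:A}(ii), they agree beyond $t'$. Since both are continuous in $L^2$, they agree on $[0,T_0]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Put $\eta=\|u\|_{\cX_{R^2}}$, and let $r\le R$. By Lemma~\ref{lem:osc}(i), there is a pair $\bc$ adapted to $B_{2r}(x)$ at time $r^2$ with $\fint_{B_{2r}(x)}|u(r^2)-\bc|^2\le C\eta^2$. This pair is adapted to $B_r(x)$ at time $0$. Let $\phi$ be a cutoff for $B_r(x)$ in $B_{2r}(x)$. Since $u$ is bounded, \eqref{eq:ambient} gives
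\[
\Bigl|\frac d{dt}\int\phi|u-\bc|^2\Bigr|\le C\int_{B_{2r}(x)}\Bigl(|\nabla u|^2+\frac{|\nabla u|}r\Bigr)+C\int_{\Gamma_t\cap B_{2r}(x)}(1+|\partial_n\bu|).
\]
The integral of the right side over $(0,r^2)$ is at most $Cr^d(\eta+r)$. Hence $\fint_{B_r(x)}|u_0-\bc|^2\le C(\eta+r)$, and the claim follows.

(ii) Take a fixed interface, $N^+=\mathbb S^1\subset\mathbb C$, $N^-=\{0\}$, and $\Lambda=N^+\times N^-$. Let $\vartheta$ solve the Neumann heat equation in $\Omega^+$ with datum $\mathbf 1_B$, where $B\Subset\Omega^+$ is a ball. For $t>0$ we have $0<\vartheta<1$ on the component containing $B$. For every real $a$, the map $u_a^+=e^{ia\vartheta}$ is a classical solution for $t>0$. Its $\cX_T$ norm is finite, by the gradient and Caccioppoli estimates for bounded caloric functions.

The solution $u_{2\pi}$ is nonconstant but has a constant datum. The solutions $u_\pi$ and $u_{-\pi}$ are different but have the same datum. They are the limits, as $\delta\downarrow0$, of the regular solutions $u_{\pm\pi}(\cdot,t+\delta)$. The smooth data of these two families converge in $L^4$ to the same map.

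(iii) Chang, Ding, and Ye \cite{CDY} consider the Dirichlet flow from the unit disc to $\mathbb S^2$ with smooth datum $(e^{i\varphi}\sin h_0(r),\cos h_0(r))$. They prove that it blows up in finite time if $h_0(0)=0$ and $h_0(1)>\pi$. Take $h_0=2\pi$ near $r=1$, so that the boundary value is a single point $p$.

Rescale the disc to a disc $D\subset\T^2$. Let $\Omega^-=D\times\T^{d-2}$, $N^-=\mathbb S^2$, $N^+=\{0\}$, and $\Lambda=\{(0,p)\}$, and let $T_0$ exceed the blow-up time. Extended constantly in the last $d-2$ variables, this flow is a regular solution of \eqref{eq:main}. By Theorems~\ref{thm:A}(ii) and~\ref{thm:B}(iii), its blow-up time is $T_1$. If $x_*\in\overline D$ is a blow-up point, then $\{x_*\}\times\T^{d-2}\subset\cS_{T_1}$.
\end{proof}

\appendix
\section{A uniform parabolic estimate}

\begin{lemma}\label{lem:linear}
There is $\kappa>0$ with the following property. Let $\eps\ge0$, and let $Y=(Y_1,Y_2)\in W_q^{2,1}(Q_1^+;\R^{4L})$ satisfy
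\[
\partial_dY_1=0,\qquad\eps\,\partial_dY_2=Y_2\qquad\text{on }\{y_d=0\}.
\]
Suppose that
\[
|HY|\le\kappa|\nabla^2Y|+V(|Y|+|\nabla Y|)+g,\qquad\|V\|_{L^q(Q_1^+)}\le K.
\]
Then
\[
\|Y\|_{W_q^{2,1}(Q_{1/2}^+)}\le C(K)\bigl(\|Y\|_{L^2(Q_1^+)}+\|g\|_{L^q(Q_1^+)}\bigr),
\]
where $C(K)$ is independent of $\eps$.
\end{lemma}

\begin{proof}
Let $f\in W_q^{2,1}(\R_+^d\times(-\infty,0))$ have bounded support and satisfy one of the two boundary conditions. We first show that
\begin{equation}\label{eq:halfspace}
\|\partial_\tau f\|_q+\|\nabla^2f\|_q\le C_0\|Hf\|_q,
\end{equation}
with $C_0$ independent of $\eps$. On the whole space this is the classical parabolic Calder\'on--Zygmund estimate \cite[Chapter~IV]{LSU}. The Neumann and Dirichlet cases follow by even and odd reflection.

For $\lambda=1/\eps\in(0,\infty)$ we use the classical reflection for the Robin condition. Showing only the normal variable $r=y_d$, define
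\[
If(r)=\lambda\int_0^re^{-\lambda(r-r')}f(r')\,dr',\qquad\tilde f(r)=f(r),\qquad\tilde f(-r)=f(r)-2If(r)\qquad(r\ge0).
\]
By Young's inequality, $\|If\|_q\le\|f\|_q$. Since $f'(0)=\lambda f(0)$,
\[
(If)''=I(f'')+\lambda e^{-\lambda r}\bigl(f'(0)-\lambda f(0)\bigr)=I(f'').
\]
Also $\tilde f(0-)=f(0)$ and $\tilde f'(0-)=-f'(0)+2\lambda f(0)=f'(0)$. The operator $I$ commutes with time and tangential derivatives. Thus $\tilde f\in W_q^{2,1}(\R^d\times(-\infty,0))$, and $H\tilde f=\widetilde{Hf}$ has norm at most $4\|Hf\|_q$. The whole-space estimate now gives \eqref{eq:halfspace}.

Put $n(a)=\|Y\|_{W_q^{2,1}(Q_a^+)}$. For $\frac12\le a<a'\le1$, choose a cutoff $\chi$ for $Q_a^+$ in $Q_{a'}^+$ that is even in $y_d$. Then $\chi Y$ satisfies the same boundary conditions as $Y$. By \eqref{eq:halfspace},
\[
n(a)\le C\kappa\,n(a')+\frac{C(K)}{(a'-a)^2}\sup_{Q_{a'}^+}(|Y|+|\nabla Y|)+C\|g\|_q.
\]
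The embedding into $C^{3/2,3/4}$ and interpolation give an exponent $m=m(d)$ such that, for $0<\delta<1$,
\[
\sup_{Q_{a'}^+}(|Y|+|\nabla Y|)\le\delta\,n(a')+C\delta^{-m}\|Y\|_2.
\]
Choose $\kappa$ with $C\kappa\le\frac14$, and let $\delta$ be a small multiple of $(a'-a)^2$. Then
\[
n(a)\le\tfrac12n(a')+C(K)(a'-a)^{-2m-2}\|Y\|_2+C\|g\|_q.
\]
The standard iteration lemma \cite[Chapter~V, Lemma~3.1]{Gi} removes the term $\frac12n(a')$ and completes the proof.
\end{proof}

\end{document}
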